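\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\p{\mathbf p}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\B{\mathcal B}
\newcommand*\di{\mathop{}\!\mathrm d}
\renewcommand\epsilon{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonlinear stability of line patterns]{Nonlinear stability of vertical and rotated line patterns in an anisotropic interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

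\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study straight lines in a class of anisotropic interaction models which contains the K\"ucken--Champod model for fingerprints. Carrillo, D\"uring, Kreusser and Sch\"onlieb analysed their linear stability and left stability in the continuum limit open. The model is not a gradient flow and its linearisation has no spectral gap. We prove that, apart from borderline cases, the spectrum nevertheless decides the nonlinear stability of a line of any direction. Stability holds under arbitrary small perturbations in the $\infty$-Wasserstein distance, and absolutely continuous perturbations converge to a line. For $N$ particles, almost every configuration in a neighbourhood of size independent of $N$ converges to the equidistant line. We also show that the stable directions fill a cone, and we determine its opening. For the K\"ucken--Champod forces it extends to about $38.5^\circ$ from the vertical, so the vertical line is not the only stable one.

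\medskip
\noindent{\bf Keywords.} Aggregation, pattern formation, nonlinear stability, mean-field limit.

\noindent{\bf AMS.} 35B35, 35B36, 35Q92, 70F45, 82C22

\section{Introduction}

Particles which repel each other at short distances and attract each other at long distances often concentrate on curves. For isotropic forces the basic example is a ring, whose linear stability is studied in \cite{BKSUB,KSUB}. For the anisotropic forces proposed by K\"ucken and Champod \cite{KC} to describe fingerprint ridges, the basic example is a straight line. We consider the particle model
\begin{equation}\label{eq:particle}
\frac{\di x_j}{\di t}=\frac1N\sum_{k=1}^N\bar F(x_j-x_k),\qquad x_j\in\T^2,
\end{equation}
and its continuum limit
\begin{equation}\label{eq:pde}
\partial_t\rho+\nabla\cdot\big(\rho\,(\bar F*\rho)\big)=0,
\end{equation}
where the force $\bar F$ acts with different coefficients in the horizontal and the vertical direction. Such a force has no potential in general. Equilibria of these models are investigated in \cite{BDKMS} and, with added diffusion, in \cite{CDKS2}.

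The work closest to ours is that of Carrillo, D\"uring, Kreusser and Sch\"onlieb \cite{CDKS}. They associate with a line a $2\times2$ stability matrix $M(m)$ for each Fourier mode $m$, compute its eigenvalues for the vertical line \cite[Theorem 3.3]{CDKS}, and obtain stability for large finite $N$ for certain exponential forces \cite[Theorem 4.12]{CDKS}. Three questions remain. First, one eigenvalue tends to zero as $m\to\infty$, and they point out that stability for \eqref{eq:pde} cannot be concluded. Second, the linear analysis gives no basin of attraction which persists as $N\to\infty$. Third, their introduction asserts that all non-vertical lines are unstable, but this is proved only in a neighbourhood of the horizontal direction \cite[Theorem 3.9]{CDKS}.

The related nonlinear results known to us concern gradient flows. Spherical shells are shown to be stable under radial perturbations in \cite{BCLR}. Von Brecht and McCalla \cite{vBM} overcome algebraically decaying eigenvalues for regular perturbations of a curve. For convergence results for energies with nonnegative spectrum see \cite{CCCF,LR}. Here there is no energy, and we allow perturbations which thicken the line, tear it, or break it into atoms.

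We answer the three questions. Consider the conditions
\begin{align}
&\tr M(m)\le-c\quad\text{and}\quad\det M(m)\ge c\,m^{-2}\quad\text{for some $c>0$ and all }m\in\N,\tag{S}\label{S}\\
&\tr M(m)>0\quad\text{or}\quad\det M(m)<0\quad\text{for some }m\in\N.\tag{U}\label{U}
\end{align}
For smooth force coefficients and a closed line of any direction, \eqref{U} implies nonlinear instability (Theorem \ref{th:unstable}). Our main result, Theorem \ref{th:main}, is that \eqref{S} implies nonlinear stability for \eqref{eq:pde} among all probability measures, and convergence to a line for all nearby absolutely continuous data. Theorem \ref{th:particles} is the counterpart for \eqref{eq:particle}, in a neighbourhood independent of $N$. For the vertical line, Theorem \ref{th:vertical} needs neither smoothness nor a lower bound on the modulus of the small eigenvalue, so that it covers the cutoffs used in \cite{CDKS}. Finally, Theorem \ref{th:cone} identifies the critical angle which separates stable from unstable directions. In particular, the assertion that all rotated lines are unstable is false.

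The main difficulty arises for rotated lines. Mass moves along the line by an approximate gradient flow which has atomic steady states at every small scale. Near these states the dissipation vanishes and cannot absorb the non-gradient terms, which might therefore drive a slow coarsening. We exclude this by showing that, whenever the dissipation is small, heavy clusters expand by more than light clusters can contract. This yields a second functional which decreases when the energy may fail to do so.

Section \ref{sec:model} fixes the setting. Section \ref{sec:lines} contains the nonlinear stability and instability theorems. In Section \ref{sec:forces} we determine the stable directions and treat exponential and K\"ucken--Champod forces.

\section{Description of the model}\label{sec:model}

Let $\T=\R/\Z$ and $\N=\{1,2,\dots\}$. As in \cite{CDKS}, the underlying tensor field is homogeneous with principal directions $l=(1,0)$ and $s=(0,1)$, so that
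\[
F(d)=\big(f_l(|d|)d_1,\;f_s(|d|)d_2\big),\qquad\bar F(d)=\sum_{k\in\Z^2}F(d+k).
\]

\begin{assumption}\label{ass}
The coefficients $f_l,f_s$ are continuous on $[0,\infty)$, belong to $C^1([0,R_c])$ and vanish on $[R_c,\infty)$, where $R_c\in(0,\frac12]$.
\end{assumption}

This is assumed throughout. We call the coefficients \emph{smooth} if they belong to $C^4([0,\infty))$. Their derivatives at $0$ need not vanish. In the smooth case $\bar F\in C^{1,1}$, it is $C^4$ outside $\Z^2$, and $|D^3\bar F(x)|\le C/\operatorname{dist}(x,\Z^2)$.

Since $\bar F$ is Lipschitz, \eqref{eq:pde} has a unique solution for every initial probability measure $\rho_0$. It is given by $\rho_t=(\Phi_t)_\#\rho_0$, where $\Phi_t$ is the flow of $V_t=\bar F*\rho_t$ \cite{Do}. The empirical measures of \eqref{eq:particle} are particular solutions. As $\bar F$ is odd, the mean velocity $\int V_t\di\rho_t$ vanishes.

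The distance $W_\infty(\rho,\rho')$ is the least essential supremum of $|x-x'|$ among couplings of $\rho$ and $\rho'$. A steady state is \emph{stable} if it is Lyapunov stable for $W_\infty$. It is \emph{unstable} if solutions starting arbitrarily close to it reach a fixed positive distance from all its translates.

\section{Nonlinear stability/instability of straight lines}\label{sec:lines}

\subsection{Straight lines and stability conditions}

Let $\p\in\Z^2$ have coprime entries. The straight line $\bar\rho$ of direction $\p$ is the image of Lebesgue measure on $\T$ under $z\mapsto z\p$. Its discrete version is $\bar x_j=j\p/N$. Both are steady states because $\bar F$ is odd. The stability matrices are
\[
M(m)=\int_0^1D\bar F(z\p)(1-\cos2\pi mz)\di z,\qquad M_\infty=\lim_{m\to\infty}M(m)=\int_0^1D\bar F(z\p)\di z.
\]
We have $M_\infty\p=0$, so the eigenvalues of $M_\infty$ are $0$ and $-\kappa:=\tr M_\infty$. For the vertical line $\p=(0,1)$ the matrix $M(m)$ is diagonal, with the entries found in \cite{CDKS}:
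\begin{align*}
\lambda_1(m)&=2\int_0^{R_c}f_l(r)(1-\cos2\pi mr)\di r,\\
\lambda_2(m)&=2\int_0^{R_c}(rf_s(r))'(1-\cos2\pi mr)\di r.
\end{align*}

\begin{remark}\label{rem:border}
For smooth coefficients both $\tr M(m)$ and $m^2\det M(m)$ converge as $m\to\infty$, by two integrations by parts. Hence either \eqref{S} or \eqref{U} holds, unless one of these numbers or one of the two limits is zero.
\end{remark}

\subsection{Instability of straight lines}

The following is the usual construction of an orbit on an unstable manifold.

\begin{theorem}\label{th:unstable}
If $f_l,f_s\in C^{1,1}([0,\infty))$ and \eqref{U} holds, then $\bar\rho$ is unstable.
\end{theorem}

\begin{proof}
Let $\rho_t$ be the image of Lebesgue measure under $a\mapsto a\p+S_t(a)$, with $S_t\in C(\T;\R^2)$. The equation of motion is $\dot S=\mathcal MS+\mathcal N(S)$, where $\mathcal MS=M_\infty S-D\bar F(\cdot\,\p)*S$, $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant $O(R)$ on the ball of radius $R$.

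Let $\Lambda>0$ be the supremum of the real parts of the eigenvalues of all $M(m)$. Triangularisation gives $|e^{tM(m)}|+|e^{tM_\infty}|\le C(1+t)e^{\Lambda t}$, which bounds $e^{t\mathcal M}$ on $L^2$. The convolution maps $L^2$ to $C(\T)$, so Duhamel's formula gives $\|e^{t\mathcal M}\|\le Ce^{5\Lambda t/4}$ on $C(\T)$.

Choose $m\in\N$ and an eigenpair $(\lambda,w)$ of $M(m)$ with $\alpha=\Re\lambda>3\Lambda/4$, taking $w$ real if $\lambda$ is real. Then $w(t)=\Re(e^{\lambda t}w)$ has modulus comparable to $e^{\alpha t}$. As $2\alpha>5\Lambda/4$, the contraction principle solves
\[
S_t=w(t)\cos(2\pi m\,\cdot)+\int_{-\infty}^te^{(t-t')\mathcal M}\mathcal N(S_{t'})\di t'
\]
for all sufficiently negative $t$, with an integral term of order $e^{2\alpha t}$. Thus $\rho_t\to\bar\rho$ as $t\to-\infty$. For $k\in\Z^2$ with $k\cdot\p=m$ we have $\hat\rho_t(k)=-\pi i\,k\cdot w(t)+O(e^{2\alpha t})$, whereas this Fourier coefficient vanishes for every translate of $\bar\rho$. Such $k$ span $\R^2$, so some $\rho_t$ is not a translate of $\bar\rho$.
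\end{proof}

\subsection{Reduction to a curve}\label{sec:reduction}

For the rest of this section, $\kappa>0$, and either the line is vertical or the coefficients are smooth. Let $\mathbf q$ be an eigenvector of $M_\infty$ for $-\kappa$, with $\mathbf q=(1,0)$ for the vertical line. We write $x=z\p+y\mathbf q$ and express all vectors, matrices and distances in the coordinates $(z,y)$. The line is then the axis $y=0$, everything is $1$-periodic in $z$, and
\[
\bar F=(A,B),\qquad M_\infty=\diag(0,-\kappa).
\]
A measure near the line is called \emph{diffuse} if it gives no mass to any graph $\{z=g(y)\}$ with $g$ $1$-Lipschitz. Absolutely continuous measures are diffuse. So are atomless measures carried by a graph $\{y=g(z)\}$ with Lipschitz constant less than one.

Let $W_\infty(\rho_0,\bar\rho)\le\delta$. After a translation, which at most doubles $\delta$, we assume $\int y\di\rho_0=0$. Fix $\delta_1>\delta$ and let $[0,t_*)$ be the maximal interval on which $W_\infty(\rho_t,\bar\rho)<\delta_1$. All estimates on the solution are made on this interval. Positive constants $c,C$ depend only on $F$ and $\p$, and $o(1)$ denotes a quantity which tends to zero with $\delta_1$, uniformly in the solution and in time. We first choose $\delta_1$ small and then $\delta$. If $t_*<\infty$, we continue $\Phi_t$ beyond $t_*$ by the flow of $M_\infty x$.

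The next lemma is a standard cone argument, cf.\ \cite{HPS}. Trajectories are lifted to $z\in\R$.

\begin{lemma}\label{lem:cone}
The strip $\Sigma=\{|y|\le\sqrt{\delta_1}\}$ is forward invariant, and the following hold with some $\epsilon=o(1)$.
\begin{enumerate}
\item[(a)] Let $(\zeta,\upsilon)$ be the difference of two trajectories in $\Sigma$. Once $|\upsilon|<|\zeta|$, this remains so and $|\dot\zeta|\le\epsilon|\zeta|$. If it never happens, then $|\zeta|\le|\upsilon|\le|\upsilon(0)|e^{-\kappa t/2}$ for all $t$, and we say that the trajectories merge.
\item[(b)] $\Phi_t$ maps the axis, preserving the order, onto the graph of a periodic function $\phi_t$ with Lipschitz constant $o(1)$.
\item[(c)] Every $x=(z,y)\in\Sigma$ merges with exactly one point $(\Pi(x),0)$. The map $\Pi$ is continuous and $|\Pi(x)-z|\le|y|$. If $\rho_0$ is diffuse, then $\Pi_\#\rho_0$ has no atoms.
\end{enumerate}
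\end{lemma}

\begin{proof}
The matrix $D\bar F$ is bounded, and continuous at all but at most two points of the line. Coupling $\rho_t$ with $\bar\rho$ therefore gives $DV_t=M_\infty+o(1)$ almost everywhere in $\Sigma$, and $|V_t(z,0)|\le C\delta_1$. So $V_t-M_\infty x$ has Lipschitz constant $\epsilon=o(1)$ on $\Sigma$ for the maximum norm, and $V_t$ points inwards on $\partial\Sigma$.

While $|\upsilon|<|\zeta|$, we have $|\dot\zeta|\le\epsilon|\zeta|$, and the slope $s=\upsilon/\zeta$ satisfies $|\dot s+\kappa s|\le2\epsilon$. While $|\zeta|\le|\upsilon|$, we have $|\dot\upsilon+\kappa\upsilon|\le\epsilon|\upsilon|$. This proves (a) and (b).

Fix $x$ and compare its trajectory with that of $(a,0)$. The sets of $a\in\R$ for which $\zeta>|\upsilon|$, respectively $\zeta<-|\upsilon|$, occurs at some time are open, nonempty and disjoint. So some $a$ lies in neither, and $(a,0)$ merges with $x$. By (a), merging is equivalent to the distance being $O(e^{-\kappa t/2})$, so it is transitive. Hence $a$ is unique, and any two points of a fibre of $\Pi$ satisfy $|\zeta|\le|\upsilon|$. Each fibre thus lies in a $1$-Lipschitz graph over $y$. Finally, $\Pi$ is locally bounded and has a closed graph.
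\end{proof}

We now replace each point by its partner on the curve. Choose a nondecreasing $Z_0\colon\R\to\R$ with $Z_0(a+1)=Z_0(a)+1$ which pushes Lebesgue measure to $\Pi_\#\rho_0$. Shifting $a$, we arrange $\int_0^1(Z_0(a)-a)\di a=0$. Set
\[
X_t(a)=(Z_t(a),Y_t(a))=\Phi_t(Z_0(a),0),\qquad\mu_t=(Z_t)_\#\di a,\qquad\varrho(t)=\delta e^{-\kappa t/2},
\]
and, with $I$ ranging over intervals and $0<h\le1$,
\[
\Delta(t)=\sup_I\big|\mu_t(I)-|I|\big|,\qquad\ell_t(h)=\inf_a\big(Z_t(a+h)-Z_t(a)\big).
\]
We usually omit $t$. Lemma \ref{lem:cone} gives $W_\infty(\rho_t,(X_t)_\#\di a)\le2\varrho$. Hence $\Delta(0)\le4\delta$, $\Delta=o(1)$ and
\begin{equation}\label{eq:X}
\dot X(a)=\int_0^1\bar F(X(a)-X(b))\di b+O(\varrho),\qquad\int_0^1Y\di a=O(\varrho).
\end{equation}
Since $\int\dot Z=O(\varrho)$ and the oscillation of $Z(a)-a$ is at most $\Delta$,
\begin{equation}\label{eq:dist}
|Z(a)-a|\le\Delta+C\delta,\qquad W_\infty(\rho_t,\bar\rho)\le\Delta+\|Y\|_\infty+C\delta.
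\end{equation}
Also $\ell_t(h)\ge e^{-\epsilon t}\ell_0(h)$, and $\ell_0(h)>0$ for all $h>0$ if $\rho_0$ is diffuse.

\subsection{Stability of the vertical straight line}

For the vertical line the transversal motion dies out by itself. The last step below is a coarse-grained form of the known fact that entropy decreases along the gradient flow of an energy with nonnegative spectrum.

\begin{theorem}\label{th:vertical}
Suppose that $\sup_{m\in\N}\lambda_1(m)<0$ and that $\lambda_2(m)<0$ for all $m\in\N$. Then the vertical line $\bar\rho$ is stable. There is $\delta_0>0$ such that, for every diffuse $\rho_0$ with $W_\infty(\rho_0,\bar\rho)\le\delta_0$, the solution converges in $W_\infty$ to a translate of $\bar\rho$.
\end{theorem}

\begin{proof}
We have $\kappa=-\lim\lambda_1(m)>0$. Near the axis $B(z,y)=y\,k(z,y)$, where $k$ is the periodic extension of $f_l(|\cdot|)$, which is even and Lipschitz. Let $(x,(a,0))$ be an optimal coupling of $\rho_t$ and $\bar\rho$, and let $\bar y(a)$ be the conditional mean of $y$ given $a$. It has mean zero. Since $k(x-x')=k(a-a',0)+o(1)$,
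\begin{align*}
\frac{\di}{\di t}\int y^2\di\rho&=\iint k(x-x')(y-y')^2\di\rho\di\rho\\
&=-2\kappa\Big(\int y^2\di\rho-\|\bar y\|_2^2\Big)+2\sum_{m\ne0}\lambda_1(|m|)|\hat{\bar y}(m)|^2+o(1)\int y^2\di\rho\le-c\int y^2\di\rho.
\end{align*}
Each trajectory in the support satisfies $\dot y=(-\kappa+o(1))y+O(\|y\|_{L^2(\rho)})$. Hence $\|Y\|_\infty\le C\delta e^{-ct}$, and with $g=A(\cdot,0)$,
\begin{equation}\label{eq:1d}
\dot Z=(g*\mu)(Z)+O(\delta e^{-ct}).
\end{equation}

The bounded function $g'$ has mean zero and Fourier coefficients $\gamma_m=-\lambda_2(|m|)>0$ for $m\ne0$. Its Fej\'er means at $0$ show that $\sum\gamma_m<\infty$, so $g'$ is continuous. The energy
\[
E=\frac12\sum_{m\ne0}\frac{\gamma_m}{(2\pi m)^2}|\hat\mu(m)|^2
\]
is weakly continuous and vanishes only at Lebesgue measure. By compactness, $E\to0$ if and only if $\Delta\to0$. From \eqref{eq:1d},
\[
\dot E=-\int_0^1(g*\mu)(Z)\dot Z\di a\le C\delta^2e^{-2ct}.
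\]
So $\sup_{t<t_*}\Delta\to0$ as $\delta\to0$. By \eqref{eq:dist}, $t_*=\infty$ for small $\delta$, and $\bar\rho$ is stable. Moreover $E$ has a limit $E_\infty$.

Let $\rho_0$ be diffuse and $0<h<1$. Then $H=\int_0^1\log(Z(a+h)-Z(a))\di a$ is finite and nonpositive. By \eqref{eq:1d}, the time derivative of the integrand is the average of $g'*\mu$ over $[Z(a),Z(a+h)]$, up to an error $O(e^{-(c-\epsilon)t}/\ell_0(h))$. These intervals have mean length $h$. If $\omega$ is a concave modulus of continuity of $g'$, then
\[
\liminf_{t\to\infty}\dot H\ge\liminf_{t\to\infty}\int g'*\mu\di\mu-\omega(h)\ge E_\infty-\omega(h).
\]
As $H\le0$, we get $E_\infty\le\omega(h)$ for every $h$. Thus $\Delta\to0$, and \eqref{eq:dist} concludes the proof.
\end{proof}

\subsection{Stability of rotated straight lines}

Now let $\p$ be arbitrary, let the coefficients be smooth, and assume \eqref{S}. Then $\kappa>0$, and the eigenvalues of each $M(m)$, $m\ne0$, have negative real parts. An uneven distribution of mass now bends the line, so the previous argument does not apply.

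Put $G(z)=\bar F(z,0)$ and $K(z)=\partial_y\bar F(z,0)$. Then $G$ is odd and lies in $C^1(\T)\cap C^4([0,1])$, while $K\in C(\T)\cap C^3([0,1])$ and $\int K=(0,-\kappa)$. As distributions on $\T$,
\[
G'''=r-\mathbf c\,\delta_{z=0},\qquad\mathbf c=(c_1,c_2)=\int_0^1r\di z.
\]
The function $r$ is $C^1$ on $[0,1]$ and even, hence Lipschitz on $\T$. Writing matrices by columns, we have $M(m)=L(m)D_m$ for $m\ne0$, where
\[
L(m)=\Big(\mathbf c-\hat r(m)\ \Big|\ \hat K(0)-\hat K(m)\Big),\qquad D_m=\diag\big(-(2\pi m)^{-2},1\big).
\]
Thus $(2\pi m)^2\det M(m)\to c_1\kappa$, and \eqref{S} gives $c_1>0$.

We measure the distribution of mass by the periodic function $v\in C^{1,1}$ defined by
\[
v'''=1-\mu,\qquad\int_0^1v\di z=0,
\]
and we set
\[
P=\|v'\|_\infty,\quad P_-=-\min v',\quad Q=\|\phi\|_\infty,\quad\xi=(v\circ Z,Y),\quad\D=\|\xi\|_2^2=\int v^2\di\mu+\|Y\|_2^2.
\]
Since $G*\mu=-G'''*v=\mathbf cv-r*v$, Taylor expansion in $y$ gives, for $(z,y)\in\Sigma$,
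\begin{equation}\label{eq:V}
V(z,y)=\mathbf c\,v(z)-(r*v)(z)+\int_0^1\big(K(z-b)+o(1)\big)(y-Y(b))\di b+O(\varrho).
\end{equation}
We shall see that $c_1v'$ is, up to small errors, the rate at which the curve is stretched. The next lemma is the core of the argument, and the numerical constants in (b) and (c) matter.

\begin{lemma}\label{lem:v}
\begin{enumerate}
\item[(a)] We have $|v''|\le2\sqrt P$, $\|v\|_\infty\le P\le\Delta\le4\sqrt P$, and
\[
P^{5/2}\le C\|v'\|_2^2,\qquad P^{1/4}\|v\|_\infty\le8P^{7/4}+\sqrt\D.
\]
\item[(b)] On a closed interval of mass at least $h$ and length at most $h/200$, we have $v'\ge0.12h^2-P_-$.
\item[(c)] There is an absolute constant $c_0>0$ such that $\D<c_0P^{7/2}$ implies
\[
P_-\le0.51P\qquad\text{and}\qquad\ell(3.2\sqrt P)\le\sqrt P/1000.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the classical argument for Landau's inequality. Since $v'''\le1$, we have $-P_-\le v'(z)+v''(z\pm)x+x^2/2$ for all $x\in\R$. Minimising in $x$ gives
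\[
|v''(z\pm)|\le\psi(z):=\sqrt{2(v'(z)+P_-)}\le2\sqrt P.
\]
In particular $\psi$ is $1$-Lipschitz. For $I=[\alpha,\beta]$ we have $\mu(I)-|I|=v''(\alpha-)-v''(\beta+)$. As $v,v',v''$ have mean zero, the first two statements of (a) follow. Next, $|v'|\ge P/2$ on an interval of length $\sqrt P/2$, which gives the third. Every interval of length $8\sqrt P$ has mass at least $4\sqrt P$, so it contains a point where $\sqrt P\,v^2\le\D$. This gives the last.

In (b), every $z\in I$ satisfies $h-|I|\le\psi(\alpha)+\psi(\beta)\le2\psi(z)+|I|$. So $\psi(z)\ge0.495h$ and $\psi(z)^2/2\ge0.12h^2$.

For (c), take any sequence of probability measures $\mu_n$ on $\T$ with $P_n^{-7/2}\int v_n^2\di\mu_n\to0$, and any points $z_n$. Put
\[
w_n(x)=P_n^{-3/2}v_n(z_n+\sqrt{P_n}\,x).
\]
Then $|w_n'|\le1$, $|w_n''|\le2$ and $w_n'''=1-\nu_n$ with $\nu_n\ge0$ and $|\nu_n(I)-|I||\le4$. The period of $w_n$ is at least one, and the integral of $w_n^2\di\nu_n$ over a period tends to zero. So $w_n$ is locally bounded. Along a subsequence, $w_n\to w$ in $C^1_{\rm loc}$ and $\nu_n\to\nu$ vaguely, where
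\[
w'''=1-\nu,\qquad|w'|\le1,\qquad w=0\ \text{ on }\operatorname{supp}\nu,
\]
and all gaps of $\operatorname{supp}\nu$ are bounded. A point of $\operatorname{supp}\nu$ at which $w'\ne0$ is an isolated atom.

First let $z_n$ minimise $v_n'$, so that $w'(0)=\min w'=-\pi_0$ for some $\pi_0\in[0,1]$. Suppose $\pi_0>0$. At an atom $w''$ jumps downwards, which is impossible at a minimum of $w'$. So $0$ lies in a gap $(\alpha,\beta)$, on which $w'=-\pi_0+x^2/2$. From $w(\alpha)=w(\beta)$ we get $\alpha^2+\alpha\beta+\beta^2=6\pi_0$. As $\alpha<0<\beta$, this implies $\max(\alpha^2,\beta^2)\ge6\pi_0$. Thus $w'\ge2\pi_0$ at one endpoint, and $\pi_0\le\frac12$. We conclude that $P_-\le0.51P$ for large $n$, and in particular $P_n=\max v_n'$.

Now let $z_n$ maximise $v_n'$, so that $w'(0)=\max w'=1$. Since $w'$ is strictly convex on gaps, $0$ belongs to $\operatorname{supp}\nu$ and is an isolated atom. On the adjacent gap $(0,\beta)$ we have $w=x+w''(0+)x^2/2+x^3/6$. So $w(\beta)=0$ gives
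\[
-w''(0+)=\frac2\beta+\frac\beta3\ge2\sqrt{2/3}.
\]
Likewise $w''(0-)\ge2\sqrt{2/3}$. Hence $\nu(\{0\})\ge4\sqrt{2/3}>3.26$. For large $n$, the interval of length $\sqrt{P_n}/1000$ centred at $z_n$ therefore has mass greater than $3.2\sqrt{P_n}$. As the sequence was arbitrary, (c) follows.
\end{proof}

Next we construct an energy which decreases up to an error of high order.

\begin{lemma}\label{lem:energy}
There is a quadratic form $\E$ in $(v,Y)$, bounded above and below by positive multiples of $\|v'\|_2^2+\|Y\|_2^2$, such that
\begin{equation}\label{eq:E}
\dot\E\le-c\D+C(P^4+\varrho^2).
\end{equation}
Moreover, for almost every $t$,
\begin{equation}\label{eq:Q}
\frac{\di}{\di t}Q^2\le-\kappa Q^2+C\big(\|v\|_\infty^2+\|Y\|_2^2+\varrho^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal R$ for any number, vector or $L^2$ function of norm at most $o(1)\sqrt\D+C(P^2+\varrho)$. The identity
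\[
v\,(1-\mu)=\big(vv''-\tfrac12(v')^2\big)'
\]
provides the cancellation that we need. By Lemma \ref{lem:v}(a), the function in brackets is bounded by $CP^2+2P^{1/4}\sqrt\D$. Together with \eqref{eq:dist}, this gives
\begin{equation}\label{eq:null}
\int\chi v\di z=\int\chi v\di\mu+\mathcal R=\int\chi(a)\xi_1(a)\di a+\mathcal R,
\end{equation}
uniformly for $\chi$ in a bounded set of Lipschitz functions on $\T$. Let $\mathcal L$ be the Fourier multiplier with symbol $L(m)$. Applying \eqref{eq:null} to translates of $r$, we obtain from \eqref{eq:V}
\[
\dot X=\mathcal L\xi+\mathcal R\quad\text{in }L^2.
\]

We have $\hat v(m)=-(2\pi im)^{-3}\int e^{-2\pi imZ}\di a$ for $m\ne0$. Therefore
\begin{equation}\label{eq:vdot}
\frac{\di}{\di t}\hat v(m)=-\frac1{(2\pi m)^2}\int e^{-2\pi imZ}\dot Z\di a,\qquad\frac{\di}{\di t}\frac12\|v'\|_2^2=-\int\xi_1\dot Z\di a.
\end{equation}
Let $\E_0=\frac12\|v'\|_2^2+\frac\beta2\|Y\|_2^2$ and $J=\diag(-1,\beta)$, so that $\dot\E_0=\langle J\xi,\dot X\rangle$. As $|m|\to\infty$, the quadratic form of $JL(m)$ tends to $-c_1x_1^2+\beta c_2x_1x_2-\beta\kappa x_2^2$. We fix $\beta>0$ so small that this is negative definite. Then, for some fixed $m_1$ and $C_0$,
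\[
\dot\E_0\le-c\D+C_0\sum_{|m|\le m_1}|\hat\xi(m)|^2+\sqrt\D\,|\mathcal R|.
\]

It remains to correct finitely many modes. For $|m|\le m_1$ let $w_m=(\hat v(m),\hat Y(m))$. By \eqref{eq:null}, $w_m=\hat\xi(m)+\mathcal R$. In particular $\hat\xi(0)=\mathcal R$ by \eqref{eq:X}. For $m\ne0$, \eqref{eq:vdot} gives $\dot w_m=D_mL(m)\hat\xi(m)+\mathcal R$. The matrix $D_mL(m)$ is similar to $M(m)$. By Lyapunov's theorem there is a positive definite Hermitian form $E_m$ whose derivative along $\dot w=D_mL(m)w$ is $-|w|^2$. Then
\[
\E=\E_0+C_0\sum_{0<|m|\le m_1}E_m(w_m)
\]
satisfies $\dot\E\le-c\D+C(\sqrt\D+|\mathcal R|)|\mathcal R|$, which implies \eqref{eq:E}.

Finally, by \eqref{eq:V} every trajectory on the curve satisfies $\dot y=(-\kappa+o(1))y+O(\|v\|_\infty+\|Y\|_2+\varrho)$. This gives \eqref{eq:Q}.
\end{proof}

The term $P^4$ in \eqref{eq:E} is not controlled by $\D$, which vanishes for instance for equidistant particles. To compensate for it we measure how tightly mass is clustered. For $0<\sigma\le1$ let
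\[
\tau(h)=\log_+\frac h{200\,\ell(h)},\qquad\mathcal H_\sigma=\int_0^1\tau(\max\{h,\sigma\})\,h\di h.
\]
Splitting an interval into parts of mass $h'$ shows that
\begin{equation}\label{eq:split}
\ell(h')/h'\le2\,\ell(h)/h\qquad\text{for }h'\le h.
\end{equation}

\begin{lemma}\label{lem:barrier}
There are constants $\lambda,C_1,c_*,C_*>0$ with the following property. Let $0<\sigma\le1$, $\ell_0(\sigma)>0$ and
\[
\B_\sigma=\E+\lambda\sigma^3(\mathcal H_\sigma+C_1Q^2).
\]
At almost every time at which $P^2\le c_*\sigma^3$ and $\B_\sigma\ge C_*\sigma^4$, we have $\dot\B_\sigma\le-c\sigma^7+C\varrho^2$.
\end{lemma}

\begin{proof}
Let $u(z)$ be the first component of $V(z,\phi(z))$. Since $D\bar F$ is Lipschitz,
\[
u'=G_1'*\mu+\phi'\,(K_1*\mu)+O(Q+\varrho).
\]
Here $G_1'*\mu=c_1v'-r_1'*v$. Also $K_1*\mu=-K_1''*v'=O(P)$, because $K_1$ has mean zero and $K_1''$ is a finite measure. Hence
\[
\|u'-c_1v'\|_\infty\le\mathsf e:=o(1)P+C(\|v\|_\infty+Q+\varrho).
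\]
The time derivative of $\log(Z(a+h)-Z(a))$ is the average of $u'$ over $[Z(a),Z(a+h)]$. So $\tau(h)$ is Lipschitz in time, uniformly in $h\ge\sigma$. When $\tau(h)>0$, only intervals shorter than $h/200$ matter for $\ell(h)$, and Lemma \ref{lem:v}(b) gives $\dot\tau(h)\le-c_1(0.12h^2-P_-)+\mathsf e$ for almost every such time. It also gives $0.12h^2\le2P$. Thus
\[
\mathcal S=\{h\in[0,1]:\tau(\max\{h,\sigma\})>0\}\subset[0,5\sqrt P],
\]
and
\[
\dot{\mathcal H}_\sigma\le-c_1\mathcal I+CP\mathsf e,\qquad\mathcal I:=\int_{\mathcal S}(0.12h^2-P_-)\,h\di h\ge-CP^2.
\]
Put $\mathcal G=\mathcal H_\sigma+C_1Q^2$. By Young's inequality and \eqref{eq:Q}, for $C_1$ large,
\begin{equation}\label{eq:G}
\dot{\mathcal G}\le-c_1\big(\mathcal I-\tfrac14P^2\big)-Q^2+C\big(\|v\|_\infty^2+\D+\varrho^2\big).
\end{equation}

\emph{Case 1: $\tau(\sigma)>0$ or $P\ge\sigma^2$.} In either event $P\ge\sigma^2/25$. We claim that
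\begin{equation}\label{eq:I}
\mathcal I\ge\tfrac12P^2-CP^{-3/2}\D.
\end{equation}
If $\D\ge c_0P^{7/2}$, this follows from $\mathcal I\ge-CP^2$. Otherwise Lemma \ref{lem:v}(c) applies. Put $h_0=\max\{\sigma,3.2\sqrt P\}$. If $h_0=3.2\sqrt P$, that lemma and \eqref{eq:split} show that $[0,h_0]\subset\mathcal S$. If not, then $P<\sigma^2$, so $\tau(\sigma)>0$, and again $[0,h_0]\subset\mathcal S$. Moreover $P_-\le0.51P\le0.05h_0^2$, so the integrand of $\mathcal I$ is positive beyond $h_0$. Therefore
\[
\mathcal I\ge\int_0^{h_0}(0.12h^2-0.05h_0^2)\,h\di h=\frac{h_0^4}{200}\ge\frac{P^2}2,
\]
which proves \eqref{eq:I}.

Since $\|v\|_\infty^2\le CP^3+CP^{-1/2}\D$ and $P=o(1)$, \eqref{eq:G} now gives $\dot{\mathcal G}\le-cP^2+C\sigma^{-3}\D+C\varrho^2$. With \eqref{eq:E},
\[
\dot\B_\sigma\le-(c-C\lambda)\D-c\lambda\sigma^3P^2+CP^4+C\varrho^2.
\]
We choose first $\lambda$ and then $c_*$ small, and the assertion follows.

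\emph{Case 2: $\tau(\sigma)=0$ and $P<\sigma^2$.} By \eqref{eq:split}, $\tau\le\log2$ on $[\sigma,1]$. As $\mathcal S\subset[0,5\sigma]$, we get $\mathcal H_\sigma\le C\sigma^2$, and so $\B_\sigma\le C(\sigma^4+\D+\sigma^3Q^2)$. With $\lambda$ small, \eqref{eq:E} and \eqref{eq:G} yield
\[
\dot\B_\sigma\le-c(\D+\sigma^3Q^2)+C\sigma^7+C\varrho^2\le-c\B_\sigma+C\sigma^4+C\varrho^2.
\]
The assertion follows if $C_*$ is large.
\end{proof}

\begin{theorem}\label{th:main}
Let the coefficients be smooth, and let $\bar\rho$ be a straight line of any direction which satisfies \eqref{S}. There are $\delta_0,C>0$ such that, for every probability measure $\rho_0$ with $W_\infty(\rho_0,\bar\rho)\le\delta\le\delta_0$, the solution of \eqref{eq:pde} satisfies
\[
W_\infty(\rho_t,\bar\rho)+\sup_{x\in\operatorname{supp}\rho_0}|\Phi_t(x)-x|\le C\delta^{2/5}\qquad\text{for all }t\ge0.
\]
If $\rho_0$ is diffuse, then $\rho_t$ converges in $W_\infty$ to a translate of $\bar\rho$ as $t\to\infty$.
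\end{theorem}

\begin{proof}
Take $\sigma=\sqrt\delta$. Since $\Delta(0)\le4\delta$, we have $\ell_0(h)\ge h/2$ for $h\ge\sigma$. So initially $\mathcal H_\sigma=Q=0$, $P\le4\sigma^2$ and $\B_\sigma\le C\sigma^4$. Also $\int_0^\infty\varrho^2\di t\le C\sigma^4$. By Lemma \ref{lem:barrier}, there is a constant $C_2>C_*$ such that $\E\le\B_\sigma\le C_2\sigma^4$ as long as $P^2\le c_*\sigma^3$. On the other hand, Lemma \ref{lem:v}(a) shows that, for all sufficiently small $\sigma$,
\begin{equation}\label{eq:close}
\E\le C_2\sigma^4\quad\Longrightarrow\quad P^2\le C\sigma^{16/5}\le c_*(\sigma/2)^3.
\end{equation}
By continuity, both bounds hold on all of $[0,t_*)$. Hence $\Delta\le4\sqrt P\le C\delta^{2/5}$. Since $\|v\|_\infty^2+\|Y\|_2^2\le C\E$, \eqref{eq:Q} gives $Q\le C\delta$. The stated estimate on $[0,t_*)$ now follows from \eqref{eq:dist} and Lemma \ref{lem:cone}. For small $\delta$ it forces $t_*=\infty$.

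If $\rho_0$ is diffuse, Lemma \ref{lem:barrier} applies at every scale. Suppose that, for some $\sigma\le\sqrt\delta$, we have $\E\le C_2\sigma^4$ for all large $t$. By \eqref{eq:close}, the condition on $P$ at scale $\sigma/2$ holds for all large $t$. So $\B_{\sigma/2}$ eventually decreases at a fixed rate whenever it exceeds $C_*(\sigma/2)^4$. Thus $\E\le C_2(\sigma/2)^4$ for all large $t$. By induction $\E\to0$, and so $\Delta\to0$ and $Q\to0$. The oscillation of $Z(a)-a$ is at most $\Delta$, and $\bar\rho$ is invariant under shifts in $z$. Hence $W_\infty(\rho_t,\bar\rho)\le\Delta+Q+2\varrho\to0$.
\end{proof}

\begin{remark}
The last inequality holds with $\|Y\|_\infty$ in place of $Q$, and it is in this form that \eqref{eq:dist} yields convergence in Theorem \ref{th:vertical}. Some condition such as diffuseness is necessary in both theorems, since the discrete lines are steady states at distance of order $1/N$ from $\bar\rho$. Smearing their atoms very slightly shows that no rate of convergence is uniform over the diffuse measures in a neighbourhood of $\bar\rho$.
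\end{remark}

\subsection{Stability for finitely many particles}

\begin{theorem}\label{th:particles}
Under the assumptions of Theorem \ref{th:main}, there are $\delta_0,N_0,C$ such that the following hold for all $N\ge N_0$.
\begin{enumerate}
\item[(i)] The discrete line $(\bar x_j)$ is an exponentially stable steady state of \eqref{eq:particle}, modulo translations.
\item[(ii)] If $\max_j|x_j(0)-\bar x_j|\le\delta\le\delta_0$, then $\max_j|x_j(t)-\bar x_j|\le C(\delta+1/N)^{2/5}$ for all $t\ge0$.
\item[(iii)] For Lebesgue almost every datum with $\max_j|x_j(0)-\bar x_j|\le\delta_0$, the solution converges to a translate of $(\bar x_j)$, up to a permutation of the particles.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Theorem \ref{th:main} for the empirical measure. We keep the conventions of Section \ref{sec:reduction}, noting that $1/N=o(1)$. Let $\nu$ be the uniform probability measure on $\{j/N\}\subset\T$. We regard $N$-tuples as functions on this set, with the norm $\|\cdot\|$ of $L^2(\nu)$.

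\emph{Step 1: the linearisation.} The Fourier coefficients $\mathsf K(m)=M_\infty-M(m)$ of $D\bar F(\cdot,0)$ satisfy $m^2\mathsf K(m)\to\mathsf C$, where $\mathsf C_{11}=c_1/4\pi^2>0$. For $|m|\le N/2$, the linearisation of \eqref{eq:particle} at $(\bar x_j)$ has the symbol
\[
M_N(m)=M(m)-\sum_{n\ne0}\big(\mathsf K(m+nN)-\mathsf K(nN)\big)=M(m)+O(N^{-2}).
\]
For $m\ne0$, the number $\varsigma=m^{-2}+\sum_{n\ne0}((m+nN)^{-2}-(nN)^{-2})$ lies in $[m^{-2},Cm^{-2}]$, by convexity. So $M_N(m)=M_\infty-\varsigma(\mathsf C+\mathsf E)$, where $\mathsf E\to0$ as $|m|\to\infty$, uniformly in $N\ge2|m|$. For large $|m|$ the trace is therefore negative and the determinant $\varsigma(\kappa\mathsf C_{11}+\kappa\mathsf E_{11}+O(\varsigma))$ is positive. For the finitely many remaining $m\ne0$, the same holds for large $N$ by \eqref{S}. This proves (i).

\emph{Step 2: for almost every datum no two particles merge.} By (ii), the difference $e$ of two of our solutions satisfies
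\begin{equation}\label{eq:diff}
\dot e_j=\frac1N\sum_k\big(D\bar F(\bar x_j-\bar x_k)+o(1)\big)(e_j-e_k).
\end{equation}
As $|e^{tM(m)}|\le C(1+t)$, Gronwall's lemma gives $\|e(t)\|\le Ce^{\kappa t/8}\|e(0)\|$. Since $\dot e_j=(M_\infty+o(1))e_j+O(\|e\|)$, we deduce $\|e(t)\|_\infty\le Ce^{\kappa t/4}\|e(0)\|_\infty$.

Fix $j\ne k$ and lifts of these two particles. Suppose that they merge for two data which differ only in the coordinate $z_j$. Their difference $(\zeta,\upsilon)$ solves a linear equation whose matrix $\mathsf A=M_\infty+o(1)$ is the average of $DV$ over the segment between them. If $\upsilon(0)=0$, merging forces $\zeta(0)=0$, and the two data coincide. Otherwise $q=\zeta/\upsilon$ stays in $[-1,1]$ and solves
\[
\dot q=\mathsf A_{12}+(\mathsf A_{11}-\mathsf A_{22})q-\mathsf A_{21}q^2.
\]
The matrices $\mathsf A$ of the two solutions differ by $O(\|e\|_\infty)$, so $\frac{\di}{\di t}|q-q'|\ge\frac\kappa2|q-q'|-C\|e\|_\infty$. As $q-q'$ is bounded,
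\[
\|e(0)\|_\infty=|\upsilon(0)|\,|q(0)-q'(0)|\le C\delta_0\int_0^\infty e^{-\kappa t/2}\|e\|_\infty\di t\le C\delta_0\|e(0)\|_\infty.
\]
So the two data coincide again. The closed set of data for which this pair merges is thus null, by Fubini's theorem.

\emph{Step 3: quantities of lower order.} Take a solution in which no pair merges. By Lemma \ref{lem:cone}(a), after a shift of time and a relabelling,
\[
\ell_j:=z_{j+1}-z_j>0,\qquad s_j:=(y_{j+1}-y_j)/\ell_j\in(-1,1)
\]
for all $t\ge0$, where $x_{j+N}=x_j+(1,0)$. After a translation, $S_j=(\eta_j,y_j)=x_j-(j/N,0)$ has mean zero, and $\|S\|_\infty=o(1)$. Extend $S$ to $\T$ by linear interpolation, and let $s(a)=s_j$ on the cell $[j/N,(j+1)/N)$.

Call a function of time \emph{negligible} if the integral of its square over $[0,T]$ is at most $C'+o(1)\int_0^T\|S\|^2\di t$ for all $T$, where $C'$ may depend on the solution. We write $\mathsf n$ for any such function.

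Equation \eqref{eq:diff} holds for $e=S$. For fixed $m\ne0$, the discrete Fourier coefficient therefore solves $\frac{\di}{\di t}\hat S(m)=M(m)\hat S(m)+o(1)\|S\|$, and so it is negligible. Consequently $\|k*(S\nu)\|_\infty$ is negligible for every fixed piecewise continuous kernel $k$. Indeed, $k$ can be approximated in $L^2$ by trigonometric polynomials, and the Riemann sums of the squared error converge uniformly. Now \eqref{eq:diff} gives
\begin{equation}\label{eq:yj}
\dot y_j=(-\kappa+o(1))y_j+o(1)\eta_j+O(\mathsf n).
\end{equation}

Next, $\dot s_j=(-\kappa+o(1))s_j+\mathsf A_{21}$. Here $\mathsf A_{21}$ is the average, over $a$ in the $j$th cell, of $\int\partial_zB(\zeta,\upsilon)\di\nu(b)$, where
\[
\zeta=a-b+\eta(a)-\eta(b),\qquad\upsilon=y(a)-y(b).
\]
We choose representatives with $a-b\in(0,1)$. Then also $\zeta\in(0,1)$, so Taylor expansions do not cross the singularity of the force. Thus
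\[
\partial_zB(\zeta,\upsilon)=G_2'(a-b)+\big(G_2''(a-b)+o(1)\big)(\eta(a)-\eta(b))+O(|\upsilon|).
\]
The first term averages exactly to $\int G_2'=0$, and $\int G_2''(a-b)\di\nu(b)=o(1)$. Hence
\begin{equation}\label{eq:sj}
\dot s_j=(-\kappa+o(1))s_j+o(1)(|\eta_j|+|\eta_{j+1}|)+O(|y_j|+|y_{j+1}|+\|y\|+\mathsf n).
\end{equation}
The weights $\omega_j=1/N+\ell_j$ have sum $2$ and satisfy $\dot\omega_j=o(1)\omega_j$. Also
\[
\sum_j\omega_j(\eta_j^2+\eta_{j+1}^2)\le6\int_0^1\eta^2(2+\eta')\di a=12\int_0^1\eta^2\di a\le12\|\eta\|^2.
\]
By \eqref{eq:yj}, the sum $\mathcal Y^2=\sum\omega_j(y_j^2+y_{j+1}^2)$ satisfies $\frac{\di}{\di t}\mathcal Y^2\le-\kappa\mathcal Y^2+\mathsf n^2$. So $\mathcal Y$ and $\|y\|$ are negligible. In the same way, \eqref{eq:sj} then shows that $\mathcal Z=(\sum\omega_js_j^2)^{1/2}$ is negligible.

\emph{Step 4: convergence.} The quantity $H=\frac1N\sum\log\ell_j\le0$ satisfies
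\[
\dot H=\int_0^1\!\!\int\big(\partial_zA(\zeta,\upsilon)+s(a)\,\partial_yA(\zeta,\upsilon)\big)\di\nu(b)\di a.
\]
We have $\partial_yA(\zeta,\upsilon)=K_1(a-b)+O(|S(a)|+|S(b)|)$. The integral of $K_1(a-b)\di\nu(b)\di a$ over each cell is $\frac1N\int K_1=0$. So the term with $s(a)$ contributes $O(\mathcal Z\|S\|)$.

The Cauchy--Schwarz inequality along either arc between the two points gives $\upsilon^2\le\min\{\zeta,1-\zeta\}\mathcal Z^2$. With the bound on $D^3\bar F$, this yields
\begin{align*}
\partial_zA(\zeta,\upsilon)={}&G_1'(a-b)+G_1''(a-b)(\eta(a)-\eta(b))+K_1'(a-b)\upsilon\\
&+\tfrac12\big(r_1(a-b)+o(1)\big)(\eta(a)-\eta(b))^2+O\big(|\eta(a)-\eta(b)||\upsilon|+\mathcal Z^2\big).
\end{align*}
The first term integrates to zero. The integral of the next two is a linear functional of $(S_j)$ which is invariant under cyclic shifts, and it vanishes because $\sum S_j=0$. Since $\int r_1=c_1>0$, expanding the square gives
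\[
\frac12\iint r_1(a-b)(\eta(a)-\eta(b))^2\di\nu(b)\di a\ge\frac{c_1}2\|\eta\|^2-\|\eta\|\,\|r_1*(\eta\nu)\|_\infty.
\]
Altogether $\dot H\ge\frac{c_1}4\|S\|^2-\mathsf n^2$. As $H\le0$, we conclude that $\int_0^\infty\|S\|^2\di t<\infty$. Since $\dot S$ is bounded, $S\to0$.
\end{proof}

\section{Stable directions and particular force coefficients}\label{sec:forces}

\subsection{The critical angle}

We return to Cartesian coordinates and write $\p=|\p|(\cos\theta,\sin\theta)$. To vary the size of the domain relative to the range of the forces, we consider the coefficients $f_l(L\,\cdot),f_s(L\,\cdot)$ with $L\ge1$. This is equivalent to working on a torus of side $L$.

For a coefficient $f$ and a wave number $k>0$, put $\omega=1/(1+k^2)$ and define $\alpha_f,\beta_f$ by
\begin{align*}
a_f(k)&=2\int_0^\infty f(r)(1-\cos kr)\di r=2(1-\omega)\,\alpha_f(k),\\
b_f(k)&=2\int_0^\infty(rf(r))'(1-\cos kr)\di r=-ka_f'(k)=-4\omega(1-\omega)\,\beta_f(k).
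\end{align*}
For smooth $f$, the functions $\alpha_f,\beta_f$ extend continuously to $[0,\infty]$, with
\[
\alpha_f(0)=\beta_f(0)=\frac12\int_0^\infty r^2f\di r,\qquad\alpha_f(\infty)=\int_0^\infty f\di r,\qquad\beta_f(\infty)=-f'(0).
\]
We use the indices $l,s$ for $f_l,f_s$, and for $\Theta\ge0$ we set
\[
\mathsf T_\Theta=\alpha_l-2\omega\beta_s+\Theta(\alpha_s-2\omega\beta_l),\qquad\mathsf D_\Theta=-\alpha_l\beta_s-\Theta\alpha_s\beta_l.
\]
The hypothesis of the next theorem says that the vertical line is linearly stable at all wave numbers.

\begin{theorem}\label{th:cone}
Let the coefficients be smooth, with $\alpha_l<0<\beta_s$ on $[0,\infty]$. Then
\[
\Theta_*=\sup\{\Theta\ge0:\ \mathsf T_\Theta<0<\mathsf D_\Theta\text{ on }[0,\infty]\}
\]
lies in $(0,2)$, and the following hold.
\begin{enumerate}
\item[(i)] If $\cot^2\theta<\Theta_*$ and $L\ge R_c|\p|$, the line satisfies \eqref{S}, so Theorems \ref{th:main} and \ref{th:particles} apply.
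\item[(ii)] If $\Theta_*<\cot^2\theta\le\infty$, the line satisfies \eqref{U} and is unstable for all sufficiently large $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf t=\p/|\p|$ and let $\mathbf n$ be a unit normal. For $r>0$,
\[
DF(\pm r\mathbf t)=\diag(f_l,f_s)\,\mathbf n\otimes\mathbf n+\diag\big((rf_l)',(rf_s)'\big)\,\mathbf t\otimes\mathbf t.
\]
Neighbouring strands of the line are $1/|\p|$ apart, so they do not interact if $L\ge R_c|\p|$. In that case, with $k=2\pi m/(L|\p|)$,
\[
L|\p|\,M(m)=\diag(a_l,a_s)\,\mathbf n\otimes\mathbf n+\diag(b_l,b_s)\,\mathbf t\otimes\mathbf t.
\]
With $\Theta=\cot^2\theta$, the trace and the determinant of this matrix are
\begin{align*}
(a_l+b_s)\sin^2\theta+(a_s+b_l)\cos^2\theta&=2(1-\omega)\sin^2\theta\;\mathsf T_\Theta,\\
a_lb_s\sin^2\theta+a_sb_l\cos^2\theta&=8\omega(1-\omega)^2\sin^2\theta\;\mathsf D_\Theta.
\end{align*}
The functions $\mathsf T_\Theta,\mathsf D_\Theta$ are affine in $\Theta$, and $\mathsf T_0<0<\mathsf D_0$ on the compact set $[0,\infty]$. So both inequalities hold exactly for $\Theta\in[0,\Theta_*)$, and $\Theta_*>0$. This gives (i). Since $\mathsf T_2(0)=-3\alpha_l(0)>0$, we have $\Theta_*<2$.

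For $\Theta>\Theta_*$, one of the two inequalities is strictly reversed on an open interval of wave numbers. For the horizontal line the trace is positive for small $k$. For large $L$ such an interval contains a point $2\pi m/(L|\p|)$, which gives (ii).
\end{proof}

\subsection{Exponential force coefficients}

The stable case of \cite[Theorem 4.12]{CDKS} has $R_c=\frac12$ and, in the limit of vanishing cutoff width,
\begin{equation}\label{eq:exp}
f_s(r)=c\,\big(e^{-e_sr}-e^{-e_s/2}\big)_+,\qquad c,e_s>0.
\end{equation}
There $f_l$ is assumed to make $\lambda_1$ nonpositive. With the strict form of this condition, we can settle the continuum limit.

\begin{corollary}\label{cor:exp}
Let $f_s$ be given by \eqref{eq:exp}, and let $f_l$ satisfy Assumption \ref{ass} and $\sup_m\lambda_1(m)<0$. Then the vertical line is stable for \eqref{eq:pde}, and every nearby diffuse datum converges to a translate of it.
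\end{corollary}

\begin{proof}
With $k=2\pi m$, integration as in \cite{CDKS} gives
\[
\lambda_2(m)=-\frac{2ce_se^{-e_s/2}}{(e_s^2+k^2)^2}\Big[2k^2e^{e_s/2}+(-1)^m\Big(\frac{e_s^3}2+k^2\Big(\frac{e_s}2-2\Big)\Big)\Big].
\]
The bracket is positive, because $2e^{e_s/2}\ge2+e_s+e_s^3/24$ and $k^2>12$. So Theorem \ref{th:vertical} applies.
\end{proof}

\subsection{K\"ucken--Champod model}

The parameters used in \cite{CDKS} give $f_l=f_R+f_A$ and $f_s=f_R+0.2f_A$, with $f_R(r)=(270r^2+0.1)e^{-100r}$ and $f_A(r)=-35re^{-95r}$. We take $L=100$ and multiply the forces by $10$. Before the cutoff, the coefficients are then
\[
f_\gamma(r)=(1+0.27r^2)e^{-r}-\gamma re^{-0.95r},\qquad\gamma=3.5\text{ for }f_l,\quad\gamma=0.7\text{ for }f_s.
\]
A cutoff changes $f_\gamma$ by a function $g$ with $g'(0)=0$. We define its \emph{size} as the larger, for the two coefficients, of
\[
\|g\|_*=\int_0^\infty\big((2+r^2)|g|+r^2|(rg)'|\big)\di r+2\operatorname{Var}\big((rg)''\big).
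\]
For $r\ge30$ and $j\le3$ we have $|f_\gamma^{(j)}(r)|\le10^{-10}e^{-0.9(r-30)}$. So the following two cutoffs have size less than $10^{-3}$. In this subsection $R_c$ is given in the original units.
\begin{itemize}
\item The cubic cutoff of \cite{CDKS} with $R_c=0.5$ and width $0.01$.
\item Multiplication by a smooth function which equals $1$ on $[0,30]$, vanishes on $[40,\infty)$, and has derivatives of orders $0$ to $3$ bounded by $1$. Here $R_c=0.4$.
\end{itemize}

\begin{proposition}\label{prop:kc}
Consider the K\"ucken--Champod forces with a $C^1$ cutoff of size at most $10^{-3}$. Then Theorem \ref{th:vertical} applies to the vertical line. If the cutoff is smooth, every line with $R_c|\p|\le1$ and $\cot^2\theta\le0.6$ satisfies \eqref{S}. As the size of a smooth cutoff tends to zero, $\Theta_*$ tends to
\[
\Theta_{\rm KC}=\frac{2A_{0.7}-A_{3.5}}{A_{0.7}-2A_{3.5}}=0.6314\ldots,\qquad A_\gamma=4.24-\frac{3\gamma}{0.95^4},
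\]
which corresponds to an angle of $38.47\ldots^\circ$ from the vertical.
\end{proposition}

\begin{proof}
Without the cutoff, the integrals are elementary:
\begin{align*}
\alpha_{f_\gamma}&=1.54+0.54\omega+2.16\omega^2-\frac\gamma{0.9025}\,\frac{1+1.7075\omega}{(1-0.0975\omega)^2},\\
\beta_{f_\gamma}&=1-3.24\omega+6.48\omega^2+\gamma\,\frac{1-3.7075\omega}{(1-0.0975\omega)^3}.
\end{align*}
For $\omega\in[0,1]$ we have $1\le(1-0.0975\omega)^{-3}\le1.361$. Hence $\alpha_l\le-2.3-3.9\omega$ and $\alpha_s\le0.77+1.4\omega$.

If $3.7075\omega\le1$, then $\beta_s\ge0.59$ and $3\beta_s-\beta_l\ge2-6.48\omega-1.91(1-3.7075\omega)>0$. Otherwise $3\beta_s-\beta_l>0$ is immediate, and $\beta_s\ge1.952-6.773\omega+6.48\omega^2\ge0.18$. Also $\alpha_s\ge0$, because $a_s'=-b_s/k>0$. So for $\Theta\le\frac23$,
\[
\mathsf D_\Theta\ge\beta_s(-\alpha_l-3\Theta\alpha_s)\ge0.13.
\]

The number $\Theta_{\rm KC}$ is the zero of the increasing function $\Theta\mapsto\mathsf T_\Theta(0)$. With $u=k^2$ and $K=0.9025$,
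\begin{align*}
(1+u)^3(K+u)^3\,\mathsf T_\Theta={}&(1+\Theta)(1.54u^3+3.16u^2+10.34u-4.24)(K+u)^3\\
&-(1+u)^4\Big[\frac{3.5+0.7\Theta}K(u+3K)(u+K)+(1.4+7\Theta)(u-3K)\Big].
\end{align*}
At $\Theta=\Theta_{\rm KC}$ the constant term is zero. The coefficients of $u,\dots,u^6$ are, to within $0.1$,
\[
-5.8,\quad-33.9,\quad-73.5,\quad-70.5,\quad-27.1,\quad-1.9.
\]
Thus $\mathsf T_{\Theta_{\rm KC}}\le0$. Since $\mathsf T_0\le-2.3$, we get $\mathsf T_\Theta\le-2.3(1-\Theta/\Theta_{\rm KC})$ for $\Theta\le\Theta_{\rm KC}$. In particular $\mathsf T_\Theta\le-0.11$ for $\Theta\le0.6$.

It remains to include the cutoff. From $1-\cos kr\le(1-\omega)(2+r^2)$ we get $|\alpha_g|\le\|g\|_*$. For $k\le1$ we use $|b_g|\le k^2\int r^2|(rg)'|$. For $k\ge1$ we use $|b_g|\le2k^{-2}\operatorname{Var}((rg)'')$, which follows from two integrations by parts. These give $|\beta_g|\le\|g\|_*$.

The functions $\alpha_l,\alpha_s,\beta_l,\beta_s$ are bounded by $18$ in modulus. So for $\Theta\le0.6$, a cutoff of size $10^{-3}$ changes $\mathsf T_\Theta$ by less than $0.005$ and $\mathsf D_\Theta$ by less than $0.06$. It also leaves $\alpha_l\le-2.2$ and $\beta_s\ge0.17$. The first two assertions follow from the formulas in the proof of Theorem \ref{th:cone}. The third follows because $\alpha_g,\beta_g\to0$ uniformly.
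\end{proof}

\begin{remark}
Take the smooth cutoff above, with $R_c=0.4$, on the unit torus. The line $\p=(1,2)$ has $\cot^2\theta=\frac14$ and $R_c|\p|<1$, and it is among the rotated lines considered in \cite{CDKS}. By Proposition \ref{prop:kc} it is nonlinearly stable, in the continuum limit and for all large $N$. This is an explicit counterexample to the instability of all rotated lines.
\end{remark}

\subsection{Summary}

Table \ref{tab} collects the results. We do not decide the borderline cases of Remark \ref{rem:border}, except those covered by Theorem \ref{th:vertical}, and we do not claim that the exponent $2/5$ is optimal.

\begin{table}[ht]
\caption{Nonlinear stability/instability of straight lines.}\label{tab}
\begin{tabular}{p{5.8cm}p{8.6cm}}
\hline
Hypotheses&Conclusion\\
\hline
Vertical line, $\sup\lambda_1<0$, $\lambda_2<0$&Stable for \eqref{eq:pde}; nearby diffuse data converge (Theorem \ref{th:vertical}, Corollary \ref{cor:exp})\\[3pt]
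Any direction, smooth, \eqref{S}&Stable for \eqref{eq:pde}; nearby diffuse data converge; almost every particle configuration in a neighbourhood independent of $N$ converges (Theorems \ref{th:main}, \ref{th:particles})\\[3pt]
Any direction, $C^{1,1}$, \eqref{U}&Unstable for \eqref{eq:pde} (Theorem \ref{th:unstable})\\[3pt]
Smooth, $\alpha_l<0<\beta_s$, large torus&\eqref{S} if $\cot^2\theta<\Theta_*$ and \eqref{U} if $\cot^2\theta>\Theta_*$ (Theorem \ref{th:cone})\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent and G. Raoul, \emph{Nonlocal interactions by repulsive-attractive potentials: radial ins/stability}, Phys. D 260 (2013), 5--25.

\bibitem{BKSUB} A. L. Bertozzi, T. Kolokolnikov, H. Sun, D. Uminsky and J. von Brecht, \emph{Ring patterns and their bifurcations in a nonlocal model of biological swarms}, Commun. Math. Sci. 13 (2015), 955--985.

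\bibitem{BDKMS} M. Burger, B. D\"uring, L. M. Kreusser, P. A. Markowich and C.-B. Sch\"onlieb, \emph{Pattern formation of a nonlocal, anisotropic interaction model}, Math. Models Methods Appl. Sci. 28 (2018); arXiv:1610.08108.

\bibitem{CDKS} J. A. Carrillo, B. D\"uring, L. M. Kreusser and C.-B. Sch\"onlieb, \emph{Stability analysis of line patterns of an anisotropic interaction model}, SIAM J. Appl. Dyn. Syst. 18 (2019); arXiv:1806.04966. Numbering refers to the arXiv version.

\bibitem{CDKS2} J. A. Carrillo, B. D\"uring, L. M. Kreusser and C.-B. Sch\"onlieb, \emph{Equilibria of an anisotropic nonlocal interaction equation: analysis and numerics}, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:1912.09337.

\bibitem{CCCF} L. Chizat, M. Colombo, R. Colombo and X. Fern\'andez-Real, \emph{Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies}, arXiv:2603.01977.

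\bibitem{Do} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KSUB} T. Kolokolnikov, H. Sun, D. Uminsky and A. L. Bertozzi, \emph{Stability of ring patterns arising from two-dimensional particle interactions}, Phys. Rev. E 84 (2011), 015203.

\bibitem{KC} M. K\"ucken and C. Champod, \emph{Merkel cells and the individuality of friction ridge skin}, J. Theoret. Biol. 317 (2013), 229--237.

\bibitem{LR} Z. Lin and P. Rigollet, \emph{Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies}, arXiv:2609.27008.

\bibitem{vBM} J. H. von Brecht and S. G. McCalla, \emph{Nonlinear stability through algebraically decaying point spectrum: applications to nonlocal interaction equations}, SIAM J. Math. Anal. 46 (2014), 3727--3760.

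\end{thebibliography}
\end{document}
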